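\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}
{\Large\bf When Are Studentized Permutation Max Tests\\ Valid under Heteroscedasticity?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule

\paragraph{Abstract}
Studentization makes a single permutation test asymptotically valid when the groups have different distributions. For several contrasts tested through their maximum, this argument fails, because permuting changes the correlations between the local statistics. However, a wrong limit distribution can still give a valid test. We determine when it does. For an arbitrary family of pairwise comparisons and any level, the step-down permutation max test controls the family-wise error rate asymptotically, under all variances, if and only if the comparison graph is a disjoint union of complete graphs and every component with at least three groups is asymptotically balanced. For all-pairs and many-to-one comparisons, we compute the exact worst-case error rate of the single-step test and show that it can be arbitrarily close to one. We also settle step-down comparisons with the grand mean and the simultaneous testing of all effects in a factorial design. The results apply to means and to restricted mean survival times. The main tool is a strict monotonicity form of Hayter's inequality, for which we give a short proof.

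\medskip\noindent
\textit{Keywords:} Factorial design; Family-wise error rate; Heteroscedasticity; Permutation test; Tukey--Kramer inequality.

\medskip
\hrule

\section{Introduction}

Permutation tests keep their level in finite samples if all groups have the same distribution. In most applications, only the equality of a parameter is of interest, and the variances may differ. For two means, Romano \cite{Romano} showed that the unstudentized permutation test then remains asymptotically valid if the sample sizes are asymptotically equal. Studentization removes this restriction \cite{Janssen}. The same device works for general parameters in $k$ samples \cite{CR13}, for factorial designs \cite{PBK} and for restricted mean survival times (RMSTs) \cite{DYX,Munko}.

For multiple testing, the standard permutation method is the max test of Westfall and Young \cite{WY}, in its single-step or step-down form. Here, studentization repairs the marginal distributions but not their dependence. That permutation max tests can then fail is well documented \cite{Huang,PvdL}. Munko et al.\ \cite{Munko} observed that the joint permutation limit of RMST contrasts generally differs from the sampling limit, and they combined permutation tests with a Bonferroni correction instead. Chung and Romano \cite{CR16} restored consistency by prepivoting the maximum, which changes the test statistic.

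Inconsistency does not tell us in which direction the test errs. To our knowledge, it has not been determined for which contrasts and sample sizes the ordinary studentized max test keeps its level under all variances. This is the multiple testing counterpart of Romano's question. We answer it completely for step-down tests of arbitrary pairwise comparisons, for step-down comparisons with the grand mean and for the effects of a full factorial design. In the valid cases, neither prepivoting nor a Bonferroni correction is needed. In the remaining cases, we exhibit variances under which the level is exceeded.

The permutation distribution behaves as if all groups had the same variance. The test is therefore valid exactly when this configuration is least favourable. For all-pairs comparisons, this connects the question with Hayter's theorem \cite{Hayter} on the Tukey--Kramer method. For several factorial effects, it connects it with Royen's correlation inequality \cite{Royen}.

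Section~\ref{sec:inf} introduces the setup and the tests and derives their limiting error rates. Section~\ref{sec:mult} contains the classification and the worst-case error rates. Section~\ref{sec:disc} discusses what remains open. All proofs are given in the supplement.

\section{Statistical Inference}\label{sec:inf}

\subsection{Factorial Setup}

We observe $k$ independent samples, each consisting of independent and identically distributed observations. The sample sizes $n_1,\dots,n_k$ have total $n$ and satisfy $n_i/n\to\kappa_i\in(0,1)$. A set of groups is called \emph{balanced} if its $\kappa_i$ are equal. We write
\[
\mathbf t^0:=(1/\kappa_1,\dots,1/\kappa_k).
\]
Group $i$ has a real parameter $\theta_i$. From its observations, we compute an estimator $\widehat\theta_i$ and an estimator $\widehat t_i$ of the asymptotic variance of $\sqrt n(\widehat\theta_i-\theta_i)$. A superscript $\pi$ indicates that the pooled observations have been randomly reassigned to groups of the original sizes. We impose three conditions.

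\begin{itemize}
\item[(A1)] For some $\mathbf t\in(0,\infty)^k$, we have $\sqrt n(\widehat{\boldsymbol\theta}-\boldsymbol\theta)\xrightarrow{d}\mathcal N_k(\mathbf 0,\diag(\mathbf t))$ and $\widehat{\mathbf t}\xrightarrow{P}\mathbf t$.
\item[(A2)] For some $\varsigma^2>0$ and some statistic $\bar\theta_n$, the conditional distribution of $\sqrt n(\widehat{\boldsymbol\theta}^\pi-\bar\theta_n\one)$ given the data converges weakly, in probability, to $\mathcal N_k(\mathbf 0,\varsigma^2(\diag(\mathbf t^0)-\one\one'))$. Moreover, $\widehat{\mathbf t}^\pi\xrightarrow{P}\varsigma^2\mathbf t^0$.
\item[(A3)] For all $\mathbf v\in\R^k$ and $\mathbf u\in(0,\infty)^k$, the model contains distributions with $\boldsymbol\theta=b\one+\varepsilon\mathbf v$ and $\mathbf t=\lambda\mathbf u$ for some $b\in\R$ and $\varepsilon,\lambda>0$.
\end{itemize}
Conditions (A1) and (A2) are required for every member of the model. Condition (A3) says that the variances are unrestricted. It is used only to show that a test is invalid or that a bound is sharp.

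\begin{ex}
For means of distributions with finite positive variances, (A1) is the central limit theorem and (A2) is the permutation central limit theorem underlying \cite{CR13,PBK}. Normal distributions give (A3).

For the RMST up to time $\tau$ under independent right censoring, suppose that in each group an observed time is at least $\tau$ with positive probability and a survival time is below $\tau$ with positive probability. With the Kaplan--Meier based estimators, (A1) and (A2) are the convergence statements in the proofs of Theorems~1 and~2 of \cite{Munko}, which build on \cite{DYX}. For (A3), take uncensored survival times with the two values $\tau$ and $\theta_i-\sigma_i^2/(\tau-\theta_i)$ and with mean $\theta_i$. Their variance is $\sigma_i^2=\kappa_it_i$. This is possible for all $\theta_i$ near $\tau/2$ and all small $\sigma_i^2$.
\end{ex}

\subsection{The Local Test Statistics}

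Let $\cL=\{1,\dots,L\}$. For $\ell\in\cL$, let $\mathbf H_\ell$ be a matrix of rank $r_\ell\ge1$ with $\mathbf H_\ell\one=\mathbf 0$. We test the hypotheses $\mathcal H_\ell:\mathbf H_\ell\boldsymbol\theta=\mathbf 0$ and denote the set of true ones by $\cT$. Let $\Psi_r$ be the $\chi^2_r$ distribution function, and put
\[
v_\ell(\mathbf x,\mathbf t):=\Psi_{r_\ell}\Big((\mathbf H_\ell\mathbf x)'\big(\mathbf H_\ell\diag(\mathbf t)\mathbf H_\ell'\big)^+\mathbf H_\ell\mathbf x\Big),
\qquad V_\ell:=v_\ell(\sqrt n\,\widehat{\boldsymbol\theta},\widehat{\mathbf t}).
\]
Thus, $1-V_\ell$ is the asymptotic $p$-value of the Wald test. If all ranks equal one, maximizing $V_\ell$ is the same as maximizing the absolute Welch-type statistics.

For $\emptyset\ne\cJ\subset\cL$ and $\mathbf X\sim\mathcal N_k(\mathbf 0,\diag(\mathbf t))$, define
\[
G_\cJ(q;\mathbf t):=P\Big(\max_{\ell\in\cJ}v_\ell(\mathbf X,\mathbf t)\le q\Big).
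\]
This function does not change if $\mathbf t$ is multiplied by a positive constant.

\subsection{Studentized Permutation Tests}

Fix $\alpha\in(0,1)$. Let $\widehat q_\cJ$ be the $(1-\alpha)$-quantile of the conditional distribution of $\max_{\ell\in\cJ}V^\pi_\ell$ given the data.
\begin{itemize}
\item The \emph{single-step test} rejects every $\mathcal H_\ell$ with $V_\ell>\widehat q_\cL$.
\item The \emph{step-down test} starts with $\cJ=\cL$. It rejects every $\mathcal H_\ell$, $\ell\in\cJ$, with $V_\ell>\widehat q_\cJ$, removes these indices from $\cJ$ and repeats until nothing more is rejected.
\end{itemize}
If all groups have the same distribution, both tests have a family-wise error rate (FWER) of at most $\alpha$ for every sample size. We call a test \emph{asymptotically valid} if its limiting FWER is at most $\alpha$ for every member of the model. Validity of the step-down test implies validity of the single-step test, which is its first step.

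\begin{theorem}\label{thm:limit}
The equation $G_\cJ(q_\cJ;\mathbf t^0)=1-\alpha$ has a unique solution $q_\cJ\in(0,1)$. If $\cT\neq\emptyset$, the FWER converges to
\[
1-G_\cT(q_\cL;\mathbf t)\quad\text{for the single-step test},\qquad
1-G_\cT(q_\cT;\mathbf t)\quad\text{for the step-down test}.
\]
\end{theorem}

\section{Multiple Tests}\label{sec:mult}

By Theorem~\ref{thm:limit}, we have to decide whether $\mathbf t^0$ minimizes a Gaussian probability. We begin with all-pairs comparisons. For independent $X_i\sim\mathcal N(0,t_i)$ and $c>0$, let
\[
F_k(\mathbf t,c):=P\big(|X_i-X_j|\le c\sqrt{t_i+t_j}\ \text{ for all }i<j\big).
\]
Let $R_k$ be the range of $k$ independent standard normal variables, and let $\Phi$ and $\varphi$ be the standard normal distribution function and density.

\begin{theorem}\label{thm:gauss}
Let $k\ge3$ and $c>0$. Along any continuously differentiable path $\mathbf t(s)$ in $(0,\infty)^k$,
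\begin{equation}\label{eq:der}
\frac{\mathrm d}{\mathrm ds}F_k(\mathbf t(s),c)=\sum_{i<j}\Big(\frac{\dot t_i}{t_i}-\frac{\dot t_j}{t_j}\Big)w_{ij}(\mathbf t,c),
\end{equation}
where $w_{ij}$ has the same sign as $t_i-t_j$. Consequently,
\begin{equation}\label{eq:bounds}
P(R_k\le\sqrt2\,c)\le F_k(\mathbf t,c)\le(2\Phi(c)-1)^{k-1}.
\end{equation}
The left inequality is an equality if and only if $t_1=\dots=t_k$. The right-hand side is the supremum over $\mathbf t$.
\end{theorem}

The left inequality in \eqref{eq:bounds} is Hayter's theorem \cite{Hayter}. We also need its strictness and the upper bound, so we prove the whole statement.

\paragraph{Arbitrary pairwise comparisons}
A family of hypotheses of the form $\theta_i=\theta_j$ defines a graph on $\{1,\dots,k\}$, with one edge for each hypothesis. All-pairs comparisons correspond to the complete graph, many-to-one comparisons to a star and successive comparisons to a path. The following theorem is our main result.

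\begin{theorem}\label{thm:graph}
For any family of pairwise comparisons and any $\alpha\in(0,1)$, the step-down test is asymptotically valid if and only if
\begin{itemize}
\item[(i)] every connected component of the comparison graph is complete, and
\item[(ii)] every component with at least three groups is balanced.
\end{itemize}
\end{theorem}

The criterion does not depend on the level. In particular, for $k\ge3$, the step-down test for all pairs is valid exactly in balanced designs. For many-to-one or successive comparisons, no allocation of the sample sizes makes it valid.

\paragraph{Worst-case error rates}
The \emph{asymptotic size} of a test is the supremum of its limiting FWER over the model. For pairwise comparisons, we write the limiting single-step critical value as $q_\cL=2\Phi(c_{\boldsymbol\kappa})-1$. We also define $\bar c_k$ by $(2\Phi(\bar c_k)-1)^{k-1}=1-\alpha$.

\begin{theorem}\label{thm:size}
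Let $k\ge3$ and consider the single-step test.
\begin{itemize}
\item[(i)] For all-pairs comparisons, the asymptotic size is $P(R_k>\sqrt2\,c_{\boldsymbol\kappa})$. It equals $\alpha$ if the design is balanced and exceeds $\alpha$ otherwise. Its supremum over all designs is $P(R_k>\sqrt2\,\bar c_k)$, which tends to one as $k\to\infty$.
\item[(ii)] If the comparison graph is a forest with $L$ edges, the asymptotic size is $1-q_\cL^{\,L}$. It exceeds $\alpha$ if and only if two edges share a vertex.
\item[(iii)] For many-to-one comparisons, the supremum of the asymptotic size over all designs is $1-(1-\alpha)^{k-1}$. Even for balanced designs, the asymptotic size tends to one as $k\to\infty$.
\end{itemize}
\end{theorem}

The step-down test rejects at least as often, so its asymptotic size is at least as large.

\begin{ex}
Let $k=10$ and $\alpha=5\%$. Then $\sqrt2\,\bar c_{10}\approx3.91$, whereas the upper $10\%$ point of $R_{10}$ is $4.13$. Hence, the asymptotic size of the all-pairs test exceeds $10\%$ for some designs. For balanced many-to-one comparisons, $c_{\boldsymbol\kappa}$ is Dunnett's constant $2.69$, and the asymptotic size is about $6\%$. As the share of the control group shrinks, it approaches $1-0.95^9\approx37\%$, the error rate of nine independent unadjusted tests.
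\end{ex}

\paragraph{Comparisons with the grand mean}
Let $\bar\theta$ be the unweighted average of $\theta_1,\dots,\theta_k$, and consider the $k$ hypotheses $\theta_i=\bar\theta$.

\begin{theorem}\label{thm:gm}
For $k=3$, each of the two tests is asymptotically valid if and only if the design is balanced. For $k\ge4$, the step-down test is not asymptotically valid for any design or level.
\end{theorem}

\paragraph{Factorial effects}
Suppose that the groups are the cells of a crossed design with $d\ge2$ factors, where factor $f$ has $a_f\ge2$ levels. For $\emptyset\ne S\subset\{1,\dots,d\}$, the hypothesis of no effect $S$ is given by
\[
\mathbf H_S:=\bigotimes_{f=1}^d\mathbf M_f,\qquad
\mathbf M_f:=\begin{cases}\mathbf I_{a_f}-\one\one'/a_f,&f\in S,\\ \one'/a_f,&f\notin S.\end{cases}
\]

\begin{theorem}\label{thm:fact}
\mbox{}
\begin{itemize}
\item[(i)] In a balanced design, both tests are asymptotically valid for any collection of the hypotheses $\mathbf H_S\boldsymbol\theta=\mathbf 0$. This remains true if any number of main-effect hypotheses are replaced by all pairwise comparisons of the marginal means of the corresponding factors.
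\item[(ii)] For the family of all $2^d-1$ hypotheses $\mathbf H_S\boldsymbol\theta=\mathbf 0$, neither test is asymptotically valid in an unbalanced design.
\end{itemize}
\end{theorem}

\section{Discussion}\label{sec:disc}

The studentized permutation max test is generally inconsistent for the joint null distribution, but its validity can be decided from the design and the contrasts. In balanced designs, the usual analysis of factorial effects and of all pairwise differences is valid under arbitrary heteroscedasticity. It also keeps its finite-sample level under identical distributions. For unbalanced all-pairs comparisons and for comparisons with a control, the ordinary test can exceed its level, and a method such as prepivoting \cite{CR16} is needed.

Our statements are limits for a fixed number of groups and fixed distributions. In the valid cases, the test may be conservative under unequal variances. For the single-step test, we have not classified all comparison graphs, and we have not treated the grand-mean family for $k\ge4$. Finally, the independence of the groups is essential in Theorem~\ref{thm:gauss}. The left inequality in \eqref{eq:bounds} for arbitrarily correlated estimators is the generalized Tukey conjecture. It holds for three groups \cite{Brown}, and we do not settle it here.

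\newpage
\appendix
\begin{center}{\Large\bf Supplementary Material}\end{center}

\section{Proofs}

We use two known results.

\emph{Association} \cite{KR}. Suppose that a probability density on $\R^m$ satisfies
\begin{equation}\label{eq:mtp}
p(\mathbf x\vee\mathbf y)\,p(\mathbf x\wedge\mathbf y)\ge p(\mathbf x)\,p(\mathbf y)\qquad\text{for all }\mathbf x,\mathbf y.
\end{equation}
Then any two coordinatewise nondecreasing, square-integrable functions are nonnegatively correlated.

\emph{Gaussian correlation inequality} \cite{Royen}. The standard Gaussian measure $\gamma$ satisfies $\gamma(K\cap K')\ge\gamma(K)\gamma(K')$ for origin-symmetric convex sets $K,K'$. If both sets have nonempty interior, equality holds if and only if, up to null sets, $K=K_0\times E^\perp$ and $K'=E\times K_0'$ for some linear subspace $E$ (see \cite{NT} and \cite[Section~1.2]{MNT}).

\subsection{Proof of Theorem~\ref{thm:limit}}

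Each $v_\ell(\mathbf X,\mathbf t)$ is uniform on $(0,1)$, so $G_\cJ(\cdot\,;\mathbf t)$ is continuous. The function $\max_{\ell\in\cJ}v_\ell(\cdot,\mathbf t)$ is continuous, vanishes at the origin and tends to one along some ray. The preimage of any open subinterval of $(0,1)$ is therefore open and nonempty. Hence, $G_\cJ(\cdot\,;\mathbf t)$ is strictly increasing on $(0,1)$, and $q_\cJ$ is unique.

The rank of $\mathbf H_\ell\diag(\mathbf t)\mathbf H_\ell'$ is $r_\ell$ for all $\mathbf t\in(0,\infty)^k$, so $v_\ell$ is jointly continuous there. Since $\mathbf H_\ell\one=\mathbf 0$, neither $\bar\theta_n\one$ nor the term $\one\one'$ in (A2) affects the contrasts. By (A2) and scale invariance, the conditional distribution function of $\max_{\ell\in\cJ}V_\ell^\pi$ converges in probability to $G_\cJ(\cdot\,;\mathbf t^0)$. Consequently,
\[
\widehat q_\cJ\xrightarrow{P}q_\cJ<1 .
\]
By (A1), $\max_{\ell\in\cT}V_\ell$ has the limiting distribution function $G_\cT(\cdot\,;\mathbf t)$, and $V_\ell\xrightarrow{P}1$ for $\ell\notin\cT$. This proves the statement for the single-step test.

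For the step-down test, let $D:=\{\max_{\ell\in\cT}V_\ell>\widehat q_\cT\}$. We use the monotonicity argument of \cite{RW}. At the first step that rejects a true hypothesis, we have $\cJ\supset\cT$ and thus $\widehat q_\cJ\ge\widehat q_\cT$. So an error implies $D$.

Conversely, with probability tending to one, all false hypotheses are rejected in the first step. Suppose that this happens and that $D$ occurs. Then either the first step rejects a true hypothesis, or there is a second step with $\cJ=\cT$, which does. The FWER therefore has the same limit as $P(D)$, namely $1-G_\cT(q_\cT;\mathbf t)$. \qed

\subsection{Proof of Theorem~\ref{thm:gauss}}

For $i\ne j$, put
\[
T_{ij}:=t_i+t_j,\qquad U_{ij}:=\frac{X_i-X_j}{\sqrt{T_{ij}}},\qquad M_{ij}:=\frac{t_jX_i+t_iX_j}{T_{ij}}.
\]
Then
\begin{equation}\label{eq:dec}
X_i=M_{ij}+\frac{t_i}{\sqrt{T_{ij}}}U_{ij},\qquad X_j=M_{ij}-\frac{t_j}{\sqrt{T_{ij}}}U_{ij}.
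\end{equation}
The variables $U_{ij}$, $M_{ij}$ and $X_m$, $m\ne i,j$, are independent. Let $A_{ij}$ be the event that $|U_{lm}|\le c$ for all pairs $\{l,m\}\ne\{i,j\}$, and define
\[
w_{ij}:=\frac{\varphi(c)}{\sqrt{T_{ij}}}\,\E\big[-M_{ij}\one_{A_{ij}}\,\big|\,U_{ij}=c\big].
\]
The symmetry $\mathbf X\mapsto-\mathbf X$ gives $w_{ji}=-w_{ij}$.

\begin{lemma}\label{lem:der}
Equation \eqref{eq:der} holds with these $w_{ij}$.
\end{lemma}

\begin{proof}
Write $X_i=\sqrt{t_i(s)}\,Z_i$ with fixed independent standard normal $Z_i$, and put $\beta_i:=\dot t_i/t_i$. By \eqref{eq:dec},
\[
\dot U_{ij}=\frac{\beta_iX_i-\beta_jX_j}{2\sqrt{T_{ij}}}-\frac{\beta_it_i+\beta_jt_j}{2T_{ij}}\,U_{ij}
=\frac{(\beta_i-\beta_j)M_{ij}}{2\sqrt{T_{ij}}}.
\]
Let $\psi_\varepsilon$ be smooth and nonincreasing, equal to one on $(-\infty,c-\varepsilon]$ and zero on $[c+\varepsilon,\infty)$. Taking products and sums over ordered pairs, we obtain
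\[
\frac{\mathrm d}{\mathrm ds}\,\E\prod_{i\ne j}\psi_\varepsilon(U_{ij})
=\sum_{i\ne j}\E\Big[\psi_\varepsilon'(U_{ij})\,\dot U_{ij}\prod_{(l,m)\ne(i,j)}\psi_\varepsilon(U_{lm})\Big].
\]
Given $U_{ij}=c$, the variable $U_{ji}$ equals $-c$, and every other $U_{lm}$ has a continuous distribution. As $\varepsilon\downarrow0$, the term with index $(i,j)$ therefore converges to $(\beta_i-\beta_j)w_{ij}/2$. These terms are bounded uniformly in $\varepsilon$ and locally uniformly in $s$, and their limits are continuous in $s$. We may thus integrate over $s$ and pass to the limit. Since the terms $(i,j)$ and $(j,i)$ agree, the claim follows.
\end{proof}

\begin{lemma}\label{lem:sign}
If $t_i>t_j$, then $w_{ij}>0$. If $t_i=t_j$, then $w_{ij}=0$.
\end{lemma}

\begin{proof}
Condition on $U_{ij}=c$, and write $T:=T_{ij}$. Below, $l$ and $m$ range over the indices other than $i$ and $j$. Put
\[
Y_0:=-M_{ij},\qquad Y_m:=X_m-M_{ij}.
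\]
The numbers $\sqrt{t_u+t_v}$, $u\ne v$, satisfy the strict triangle inequality. Hence, by \eqref{eq:dec}, the conditions $|U_{im}|\le c$ and $|U_{jm}|\le c$ reduce to $-a_m\le Y_m\le b_m$, where
\[
a_m:=c\Big(\sqrt{t_i+t_m}-\frac{t_i}{\sqrt T}\Big)>0,\qquad
b_m:=c\Big(\sqrt{t_j+t_m}-\frac{t_j}{\sqrt T}\Big)>0 .
\]
Their difference is
\begin{equation}\label{eq:ba}
b_m-a_m=c\,(t_i-t_j)\Big(\frac1{\sqrt T}-\frac1{\sqrt{t_i+t_m}+\sqrt{t_j+t_m}}\Big),
\end{equation}
and the last factor is positive.

Let $\widetilde P$ be the law of $(Y_0,(Y_m)_m)$ conditional on $A_{ij}$, with expectation $\widetilde\E$. Then $w_{ij}$ is a positive multiple of $\widetilde\E Y_0$. With $t_0:=t_it_j/T$, the density of $\widetilde P$ is proportional to
\begin{equation}\label{eq:dens}
e^{-y_0^2/(2t_0)}\prod_m e^{-(y_m-y_0)^2/(2t_m)}\,\one\{-a_m\le y_m\le b_m\}\ \prod_{l<m}\one\big\{|y_l-y_m|\le c\sqrt{t_l+t_m}\big\}.
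\end{equation}
If $t_i=t_j$, this density is even, so $w_{ij}=0$.

Now let $t_i>t_j$, so that $b_m>a_m$ by \eqref{eq:ba}. Every factor in \eqref{eq:dens} is a function of one coordinate or a log-concave function of the difference of two coordinates. Each factor, and hence the product, satisfies \eqref{eq:mtp}.

Fix $m$ and consider the decreasing event $B:=\{Y_l\le a_l\text{ for all }l\ne m\}$. Association gives $\widetilde\E Y_m\ge\widetilde\E[Y_m\mid B]$. The restriction of \eqref{eq:dens} to $B\cap\{Y_m\le a_m\}$ is even, so this event contributes zero to the conditional mean. Therefore,
\[
\widetilde\E Y_m\ \ge\ \widetilde\E\big[Y_m\one\{Y_m>a_m\}\,\big|\,B\big].
\]
We have $|a_l-a_{l'}|<c\sqrt{t_l+t_{l'}}$ for all $l\ne l'$. Thus, \eqref{eq:dens} is positive whenever $y_m$ is slightly above $a_m$ and every other $y_l$ is slightly below $a_l$. It follows that $\widetilde\E Y_m>0$ for each $m$.

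Finally, completing the square in $y_0$ gives
\[
\widetilde\E Y_0=\Big(\frac1{t_0}+\sum_m\frac1{t_m}\Big)^{-1}\sum_m\frac{\widetilde\E Y_m}{t_m}>0,
\]
where the sum is nonempty because $k\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Lemmas~\ref{lem:der} and~\ref{lem:sign}, together with $w_{ji}=-w_{ij}$, prove the first assertion.

Suppose that the $t_i$ are not all equal. Along the path $\mathbf t+s\one$, $s\ge0$, the rates $1/(t_i+s)$ are ordered oppositely to the variances, so \eqref{eq:der} is strictly negative. By scale invariance and continuity, the limit as $s\to\infty$ is $F_k(\one,c)=P(R_k\le\sqrt2c)$. This proves the lower bound and its equality case.

For the upper bound, assume first that $t_1<\dots<t_k$. Along the path $(t_1^s,\dots,t_k^s)$, $s\ge1$, the rates $\log t_i$ are ordered like the variances, so $F_k$ increases. For $i>j$, we have $U_{ij}\to Z_i$ as $s\to\infty$. Hence, $F_k$ increases to $P(|Z_2|\le c,\dots,|Z_k|\le c)=(2\Phi(c)-1)^{k-1}$. Continuity extends the bound to tied variances.
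\end{proof}

\subsection{Proof of Theorem~\ref{thm:graph}}

\begin{lemma}\label{lem:gci}
For $q\in(0,1)$, we have $G_\cJ(q;\mathbf t)\ge q^{|\cJ|}$. Equality holds if and only if $\mathbf H_\ell\diag(\mathbf t)\mathbf H_{\ell'}'=\mathbf 0$ for all distinct $\ell,\ell'\in\cJ$.
\end{lemma}

\begin{proof}
Write $\mathbf X=\diag(\mathbf t)^{1/2}\mathbf Z$, and let $\Pi_\ell$ be the orthogonal projection onto the row space of $\mathbf H_\ell\diag(\mathbf t)^{1/2}$. The event $\{v_\ell\le q\}$ is the cylinder $K_\ell=\{\mathbf z:|\Pi_\ell\mathbf z|^2\le\Psi_{r_\ell}^{-1}(q)\}$, which has measure $q$. The Gaussian correlation inequality gives the bound. If the row spaces are mutually orthogonal, the events are independent and equality holds.

Suppose that the row spaces for $\ell$ and $\ell'$ are not orthogonal. The product form in the equality case would put them into $E$ and $E^\perp$, respectively, which is impossible. Hence, $\gamma(K_\ell\cap K_{\ell'})>q^2$. Applying the inequality to this intersection and the remaining cylinders gives $G_\cJ(q;\mathbf t)>q^{|\cJ|}$.
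\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
\emph{Sufficiency.} Under (i), the true hypotheses form complete graphs on disjoint vertex sets $B_1,\dots,B_r$. These are the level sets of $\boldsymbol\theta$ with at least two elements within each component. Writing $q=2\Phi(c)-1$, independence of the groups gives
\[
G_\cT(q;\mathbf t)=\prod_{u=1}^rF_{|B_u|}(\mathbf t_{B_u},c).
\]
A factor with $|B_u|=2$ does not depend on $\mathbf t$. If $|B_u|\ge3$, then $\mathbf t^0$ is constant on $B_u$ by (ii), and Theorem~\ref{thm:gauss} shows that the factor is minimized at $\mathbf t^0$. Hence, $G_\cT(q_\cT;\mathbf t)\ge G_\cT(q_\cT;\mathbf t^0)=1-\alpha$. Theorem~\ref{thm:limit} yields validity.

\emph{Necessity of (i).} A connected graph that is not complete contains vertices $i,j,l$ such that $ij$ and $jl$ are edges but $il$ is not. By (A3), we can choose $\theta_i=\theta_j=\theta_l$ with no other ties. Then $\cT=\{ij,jl\}$. The two contrasts are correlated under $\mathbf t^0$, so Lemma~\ref{lem:gci} gives $q_\cT^2<1-\alpha$. If $t_j\to0$ with $t_i$ and $t_l$ fixed, their correlation tends to zero and $G_\cT(q_\cT;\mathbf t)\to q_\cT^2$. By (A3) and Theorem~\ref{thm:limit}, the limiting FWER exceeds $\alpha$ for some member of the model.

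\emph{Necessity of (ii).} Suppose that (i) holds and (ii) fails. Then the graph contains a triangle that is not balanced. Choose $\boldsymbol\theta$ constant on this triangle with no other ties, and choose $\mathbf t$ proportional to $\one$. By the equality case in Theorem~\ref{thm:gauss},
\[
G_\cT(q_\cT;\one)<G_\cT(q_\cT;\mathbf t^0)=1-\alpha,
\]
so the limiting FWER exceeds $\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:size}}

We have $G_\cT\ge G_\cL$, and $\cT=\cL$ when $\boldsymbol\theta$ is constant. By Theorem~\ref{thm:limit} and (A3), the asymptotic size of the single-step test is therefore $1-\inf_{\mathbf t}G_\cL(q_\cL;\mathbf t)$.

(i) By Theorem~\ref{thm:gauss}, the infimum is $P(R_k\le\sqrt2\,c_{\boldsymbol\kappa})$. It equals $F_k(\mathbf t^0,c_{\boldsymbol\kappa})=1-\alpha$ if $\mathbf t^0$ is constant and is smaller otherwise.

The upper bound in \eqref{eq:bounds} gives $c_{\boldsymbol\kappa}\ge\bar c_k$. That bound is a supremum, and every $\mathbf t$ is proportional to $\mathbf t^0$ for some design. Thus, for each $c>\bar c_k$, some design satisfies $F_k(\mathbf t^0,c)>1-\alpha$, that is, $c_{\boldsymbol\kappa}<c$. This identifies the supremum over designs.

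As $k\to\infty$, we have $\sqrt2\,\bar c_k\sim2\sqrt{\log k}$ and $R_k/\sqrt{\log k}\xrightarrow{P}2\sqrt2$. The supremum therefore tends to one.

(ii) Lemma~\ref{lem:gci} gives $G_\cL(q_\cL;\mathbf t)\ge q_\cL^{\,L}$. Root each tree, and put $t_i=s^{h_i}$, where $h_i$ is the depth of vertex $i$. As $s\to\infty$, the standardized difference along each edge converges, up to sign, to the variable $Z_i$ of its deeper endpoint. These endpoints are distinct for distinct edges, so the infimum is $q_\cL^{\,L}$. By Lemma~\ref{lem:gci} applied at $\mathbf t^0$, it is below $1-\alpha$ exactly when two of the contrasts are correlated. This happens exactly when two edges share a vertex.

(iii) Let group 1 be the control. Since $G_\cL(q;\mathbf t^0)\le q$, we always have $q_\cL\ge1-\alpha$. If $\kappa_1\to0$ with the other shares equal, all correlations under $\mathbf t^0$ tend to one, and $q_\cL\to1-\alpha$. Part (ii) now gives the supremum.

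In a balanced design, $c_{\boldsymbol\kappa}$ is the $(1-\alpha)$-quantile of $\max_{i\ge2}|Z_i-Z_1|/\sqrt2$. Hence, $c_{\boldsymbol\kappa}\sim\sqrt{\log k}$ and $k(1-\Phi(c_{\boldsymbol\kappa}))\to\infty$. It follows that $q_\cL^{\,k-1}\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:gm}}

Let $D_i:=X_i-\bar X$. Then $\sum_iD_i=0$, and for $i\ne j$,
\begin{equation}\label{eq:cov}
\operatorname{Var}(D_i)=\Big(1-\frac2k\Big)t_i+\frac1{k^2}\sum_lt_l,\qquad
\operatorname{Cov}(D_i,D_j)=-\frac{t_i+t_j}{k}+\frac1{k^2}\sum_lt_l .
\end{equation}

Let $k=3$. Any two of the hypotheses imply the third, so a nonempty $\cT$ is a singleton or $\cL$. For a singleton, the limiting FWER is at most $\alpha$.

For $\cT=\cL$, we use the classical three-group computation (cf.\ \cite{Brown}). As vectors in $L^2$, the $D_i$ are the sides of a triangle, with angles $\eta_1+\eta_2+\eta_3=\pi$. In the plane that they span, the acceptance region is a hexagon circumscribed about the circle of radius $c$. The angles between its consecutive normals are $\eta_1,\eta_2,\eta_3$, each occurring twice. In polar coordinates,
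\[
G_\cL(2\Phi(c)-1;\mathbf t)=\frac2\pi\sum_{u=1}^3\int_0^{\eta_u/2}\Big(1-e^{-c^2/(2\cos^2\psi)}\Big)\,\mathrm d\psi .
\]
The integrand is strictly increasing, so each integral is strictly convex in $\eta_u$. The sum is therefore minimal exactly for the equilateral triangle. By \eqref{eq:cov}, the triangle is equilateral if and only if $\mathbf t$ is constant. Theorem~\ref{thm:limit} and (A3) prove the claim for both tests.

Let $k\ge4$. Since the $D_i$ sum to zero, some pair $D_i,D_j$ has negative covariance under $\mathbf t^0$. Choose $\mathbf v$ with $v_i=v_j=0$ and with the other entries nonzero and summing to zero. This is possible because $k-2\ge2$. With $\boldsymbol\theta$ as in (A3), we obtain $\cT=\{i,j\}$, and Lemma~\ref{lem:gci} gives $q_\cT^2<1-\alpha$.

Now take $t_i=t_j=1$ and $t_l=(2k-2)/(k-2)$ for all other $l$. By \eqref{eq:cov}, $D_i$ and $D_j$ are then independent. The limiting FWER of the step-down test is $1-q_\cT^2>\alpha$. \qed

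\subsection{Proof of Theorem~\ref{thm:fact}}

(i) Group the true hypotheses according to the effect $S$ to which they belong. For $q\in(0,1)$, let $K_S$ be the event that $v_\ell(\mathbf X,\mathbf t)\le q$ for all true hypotheses of effect $S$. Each $K_S$ is symmetric and convex. We write $P_{\mathbf t}$ for probabilities computed with the variances $\mathbf t$.

If $S$ is tested by its Wald statistic, $P_{\mathbf t}(K_S)$ does not depend on $\mathbf t$. Suppose instead that $S=\{f\}$ is tested by pairwise comparisons. The marginal means of $\mathbf X$ for the levels of factor $f$ are independent, and they have equal variances when $\mathbf t=\one$. The true comparisons form disjoint complete graphs, so Theorem~\ref{thm:gauss} gives $P_{\mathbf t}(K_S)\ge P_{\one}(K_S)$.

For $S\ne S'$, we have $\mathbf H_S\mathbf H_{S'}'=\mathbf 0$, and the pairwise contrasts of factor $f$ lie in the row space of $\mathbf H_{\{f\}}$. The events $K_S$ are thus independent when $\mathbf t=\one$. By the Gaussian correlation inequality,
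\[
G_\cT(q;\mathbf t)\ \ge\ \prod_SP_{\mathbf t}(K_S)\ \ge\ \prod_SP_{\one}(K_S)\ =\ G_\cT(q;\one).
\]
In a balanced design, $\mathbf t^0$ is proportional to $\one$, and Theorem~\ref{thm:limit} gives validity.

(ii) We first show that $\mathbf H_S\diag(\mathbf t^0)\mathbf H_{S'}'=\mathbf 0$ for all $S\ne S'$ forces a balanced design. Identify the cells with the group $\prod_f\mathbb Z/a_f\mathbb Z$. The \emph{support} of a character is the set of factors on which it is nontrivial. The complexified row space of $\mathbf H_S$ is spanned by the characters with support $S$. The assumption thus implies
\[
\sum_x t^0_x\,\chi(x)\overline{\chi'(x)}=0
\]
for all nontrivial characters $\chi,\chi'$ with different supports.

Every nontrivial character $\psi$ can be written as $\chi\overline{\chi'}$ with such a pair. If some factor lies outside the support of $\psi$, let $\chi'$ be a nontrivial character of that factor alone. Otherwise, let $\chi'$ be the complex conjugate of the first component of $\psi$. In both cases, $\chi:=\psi\chi'$ is nontrivial and its support differs from that of $\chi'$, where the second case uses $d\ge2$. Hence, all nontrivial Fourier coefficients of $\mathbf t^0$ vanish, and $\mathbf t^0$ is constant.

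In an unbalanced design, Lemma~\ref{lem:gci} therefore gives $q_\cL^{\,L}<G_\cL(q_\cL;\mathbf t^0)=1-\alpha$, where $L=2^d-1$. By (A3), choose $\boldsymbol\theta$ constant and $\mathbf t$ proportional to $\one$. The local statistics are then asymptotically independent, and both tests have the limiting FWER $1-q_\cL^{\,L}>\alpha$. \qed

\end{document}
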